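\documentclass[10pt, oneside, a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\unit}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\allowdisplaybreaks
\begin{document}

\title{Deciding the Small-Gain Condition\\ for Finite and Infinite Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonlinear small-gain theorems reduce input-to-state stability (ISS) of a network to a condition on its gain operator, but they do not say how to check this condition. We determine what can be decided when the gains are piecewise linear and are aggregated by sums and maxima. For finite networks, the small-gain condition is decidable in polynomial time. If the gains have $K$ breakpoints, at most $2K+1$ linear programs either refute it or produce a path of strict decay with $K+2$ pieces. For an infinite network with finitely many types of subsystems and arbitrary topology, such a path exists if and only if some member of an explicit sequence of finite networks satisfies the classical no-joint-increase condition with a margin. For these networks, we also prove an equivalence left open by Kawan. As applications, we decide in polynomial time whether a cooperative piecewise linear system is ISS, and whether all networks assembled from a given library have a common path. For platoons whose vehicles exchange several signals, the latter question is undecidable.
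\end{abstract}

\section{Introduction}

Input-to-state stability (ISS) \cite{Son} is the standard way of saying that a nonlinear system tolerates disturbances. For a large system, one tries to establish it piece by piece. One finds an ISS Lyapunov function $V_i$ for each subsystem, measures the mutual influence of the subsystems by gain functions, and collects the gains in a monotone operator $\Gamma$. If $\Gamma$ admits a \emph{path of strict decay} $\sigma$, then $\sup_i \sigma_i^{-1} \circ V_i$ is an ISS Lyapunov function for the network, under uniformity assumptions on the subsystems \cite{DR2,KMZ,KZa}. The existence of such a path is what we call the \emph{small-gain condition}.

This approach is only as useful as our ability to check the condition. For a finite network, it amounts to the \emph{no-joint-increase (NJI) condition} $\Gamma_{\rho}(s) \not\geq s$ for an enlarged operator $\Gamma_{\rho}$ \cite{DR1,DR2,Ruf}. This is a nonconvex statement about all points of an orthant. For max-type operators it becomes one inequality for each cycle of the graph, and there may be exponentially many cycles. The homotopy and simplicial methods of \cite{RWi,GWi} search for points of decay, but to our knowledge no polynomial-time decision procedure has been available for nonlinear gains. Recent computational work on infinite networks, such as \cite{ZMNL}, uses linear gain operators.

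For infinite networks, it is not even clear that there is a finite problem to solve. Kawan \cite{Kaw} showed that a path of strict decay implies an asymptotic stability property and an invertibility property of $\Gamma_{\rho}$, and he asked whether the converse holds. He posed the characterization of paths by NJI conditions as the central open problem, and he raised the question of scalable ISS \cite{BKn}, that is, of estimates which survive the growth of a network. Asymptotic stability is known to yield a path for max-type operators and for classes of subadditive operators \cite{Kaw,KMZ,KZa,Mea}. These results do not cover sums of gains that are not subadditive, such as gains with thresholds or dead zones.

In this paper, we answer these questions for piecewise linear gains aggregated by sums and maxima. No convexity or concavity of the gains is assumed. We obtain three results.
\begin{enumerate}
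\item[1.] For finite networks, the small-gain condition is decidable in polynomial time. The size of the resulting path depends on the number of breakpoints and not on the number of cycles (Theorem \ref{thm_finite}).
\item[2.] For infinite networks with finitely many types of subsystems, the condition reduces to the classical NJI condition for finite networks, and Kawan's converse holds (Theorem \ref{thm_infinite}).
\item[3.] The size-independent small-gain condition is decidable in polynomial time for freely wired libraries (Theorem \ref{thm_library}) and undecidable for platoons (Theorem \ref{thm_platoon}).
\end{enumerate}
Much of the second result needs only gains with finite slopes at zero and at infinity. We do not settle the case of arbitrary $\KC_{\infty}$-gains.

Several ideas come from other areas. Least elements of polyhedra and pivoting rules that move in only one direction are classical \cite{Cha,CVe}, and they underlie the clearing algorithm for financial networks \cite{ENo}. Breakpoints are exploited for time-dependent shortest paths in \cite{FHS}. Our finite networks are indexed by truncated views in the sense of graph fibrations \cite{BVi}, and their hierarchy resembles that of path-complete Lyapunov functions \cite{AJPR}. Encoding Post's correspondence problem by positional notation is a standard device, see \cite{BCa}.

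The paper is organized as follows. In Section \ref{sec_gain_ops}, we introduce the operators under consideration and the notion of a polygonal path. Section \ref{sec_paths} contains the technical work.

{\bf Subsection \ref{subsec_necessary}}: We show that stability of an enlarged operator bounds the spectral radii of its limits at zero and at infinity.

{\bf Subsection \ref{subsec_construction}}: We construct a polygonal path from these bounds and global attractivity.

{\bf Subsection \ref{subsec_reduction}}: We associate a sequence of finite networks with an infinite one.

{\bf Subsection \ref{subsec_lp}}: We present the algorithm. The gains cut the orthant into exponentially many cells, but a monotone path needs to visit only $K+1$ of them, and within each cell the problem is convex.

In Section \ref{sec_main}, we state and prove the main results. Section \ref{sec_classes} treats cooperative systems, libraries and platoons. Section \ref{sec_open} lists open questions, and the appendix contains two lemmas on homogeneous operators.

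\section{Gain operators}\label{sec_gain_ops}

{\bf Notation}: The comparison classes $\KC_{\infty}$ and $\KC\LC$ have their usual meaning. For a nonempty countable set $\IC$, we write $\ell^{\infty}_+(\IC)$ for the cone of bounded nonnegative families, $\|\cdot\|$ for the supremum norm, and $\unit$ for the vector of ones. Inequalities hold componentwise. We write $s > 0$ if $s \geq 0$ and $s \neq 0$, and $s \ll s'$ if $\inf_i (s'_i - s_i) > 0$. The componentwise maximum and minimum are denoted by $\oplus$ and $\wedge$.

\subsection{Preliminaries}

A \emph{gain operator} is a monotone map $\Gamma:\ell^{\infty}_+(\IC) \to \ell^{\infty}_+(\IC)$ with $\Gamma(0) = 0$ which is uniformly continuous on bounded sets and sequentially weak$^*$ continuous. These are the generalized gain operators of \cite{Kaw}. For $\rho \in \KC_{\infty}$, we put $\Gamma_{\rho} := (\id + \rho) \circ \Gamma$, where $\id + \rho$ acts componentwise. Linear functions $\rho$ give the operators $\lambda\Gamma$ with $\lambda > 1$. A \emph{point of decay} is a vector $s$ with $\Gamma(s) \leq s$.

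The system $\Sigma(\Gamma)$, given by $s^{n+1} = \Gamma(s^n)$, is called
\begin{itemize}
\item \emph{globally attractive (GATT)} if $\|\Gamma^n(s)\| \to 0$ for all $s$;
\item \emph{uniformly globally stable (UGS)} if $\|\Gamma^n(s)\| \leq \varphi(\|s\|)$ for some $\varphi \in \KC_{\infty}$ and all $s,n$;
\item \emph{uniformly globally asymptotically stable (UGAS)} if $\|\Gamma^n(s)\| \leq \beta(\|s\|,n)$ for some $\beta \in \KC\LC$ and all $s,n$.
\end{itemize}
These properties pass to smaller gain operators. We say that $\Gamma$ satisfies the \emph{NJI condition} if $\Gamma(s) \not\geq s$ for all $s > 0$. This condition follows from GATT. We say that $\Gamma$ has the \emph{$\oplus$-MBI property} if, for some $\varphi \in \KC_{\infty}$, the inequality $s \leq b \oplus \Gamma(s)$ implies $\|s\| \leq \varphi(\|b\|)$.

\begin{definition}[\cite{KMZ}]
A map $\sigma:\R_+ \to \ell^{\infty}_+(\IC)$ is a \emph{path of strict decay} for $\Gamma$ if the following hold:
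\begin{enumerate}
\item[(i)] $\Gamma_{\rho}(\sigma(r)) \leq \sigma(r)$ for some $\rho \in \KC_{\infty}$ and all $r \geq 0$.
\item[(ii)] All $\sigma_i$ are $\KC_{\infty}$-functions and lie between two fixed $\KC_{\infty}$-functions.
\item[(iii)] On each compact subinterval of $(0,\infty)$, the functions $\sigma_i^{-1}$ are bi-Lipschitz with constants independent of $i$.
\end{enumerate}
\end{definition}

We use the following facts from \cite[Thm.~4.1 and Prop.~3.2]{Kaw}.

\begin{theorem}\label{thm_kawan}
If a gain operator $\Gamma$ has a path of strict decay, then there is $\rho \in \KC_{\infty}$ such that $\Sigma(\Gamma_{\rho})$ is UGAS and $\Gamma_{\rho}$ has the $\oplus$-MBI property. If a gain operator has the $\oplus$-MBI property, then every vector lies below one of its points of decay.
\end{theorem}

A map $H$ on a positive cone is called \emph{sublinear} if it is monotone, subadditive and positively homogeneous of degree one. Such a map is Lipschitz continuous, since $H(s) \leq H(s') + \|s - s'\|H(\unit)$. For a sublinear operator on $\ell^{\infty}_+(\IC)$, the sequence $\|H^n(\unit)\|$ is submultiplicative. Its \emph{spectral radius} is
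\[
  r(H) := \lim_{n\to\infty} \|H^n(\unit)\|^{1/n} = \inf_{n \geq 1} \|H^n(\unit)\|^{1/n}.
\]

\subsection{Networks of finite type}

\begin{definition}\label{def_finite_type}
Let $A$ be a finite set of \emph{types}. For each $a \in A$, let a number $d_a \geq 0$ of inputs, a sublinear function $\mu_a:\R_+^{d_a} \to \R_+$, and gains $\gamma_{a,1},\ldots,\gamma_{a,d_a} \in \KC_{\infty}$ be given. Assume that each gain has finite slopes $\lim_{r\to0}\gamma(r)/r$ and $\lim_{r\to\infty}\gamma(r)/r$. A \emph{network of finite type} assigns to each $i \in \IC$ a type $a = a(i)$ and neighbors $\nu_1(i),\ldots,\nu_{d_a}(i) \in \IC$. Its gain operator is
\[
  \Gamma_i(s) := \mu_a\bigl(\gamma_{a,1}(s_{\nu_1(i)}),\ldots,\gamma_{a,d_a}(s_{\nu_{d_a}(i)})\bigr),\qquad a = a(i).
\]
The network and its operator are called \emph{piecewise linear} if each $\mu_a$ is given by a formula built from sums and maxima of its arguments, and each gain is piecewise linear with finitely many pieces and rational data.
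\end{definition}

There is no restriction on the topology or on the arrangement of the types. Loops and repeated neighbors are allowed, and $\mu_a = 0$ if $d_a = 0$. In a finite network, every node may have its own type.

Replacing each gain by the linear function with the same slope at zero, or at infinity, gives sublinear operators $\Gamma^0$ and $\Gamma^{\infty}$. Most of the argument uses only the following relation between $\Gamma$ and these operators.

\begin{definition}
A gain operator $\Gamma$ is \emph{asymptotically homogeneous} if there are sublinear operators $\Gamma^0,\Gamma^{\infty}$ such that for each $\eta \in (0,1)$ there exist $\delta,C > 0$ with
\begin{align}
  (1-\eta)\Gamma^0(s) &\leq \Gamma(s) \leq \Gamma^0(s) + \eta\|s\|\unit && \mbox{if } \|s\| \leq \delta, \label{eq_zero}\\
  (1-\eta)\Gamma^{\infty}(s) - C\unit &\leq \Gamma(s) \leq \Gamma^{\infty}(s) + (\eta\|s\| + C)\unit && \mbox{for all } s. \label{eq_infty}
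\end{align}
\end{definition}

\begin{proposition}
The operator of a network of finite type is an asymptotically homogeneous gain operator. If it is piecewise linear, then there are $\delta,C > 0$ with
\begin{equation}\label{eq_pl}
  \Gamma(s) = \Gamma^0(s) \mbox{ for } \|s\| \leq \delta,\qquad \|\Gamma(s) - \Gamma^{\infty}(s)\| \leq C \mbox{ for all } s.
\end{equation}
\end{proposition}

\begin{proof}
The continuity properties hold because there are finitely many types and each component depends on finitely many variables. Each of the finitely many gains satisfies the scalar versions of \eqref{eq_zero} and \eqref{eq_infty}, and of \eqref{eq_pl} in the piecewise linear case. Applying the sublinear functions $\mu_a$ to these inequalities changes only the constants.
\end{proof}

\subsection{Polygonal paths}

\begin{definition}
Let $0 = \sigma^0 \ll \sigma^1 \ll \cdots \ll \sigma^M$ and $w \gg 0$. Let $\sigma$ be the piecewise affine interpolation of the values $\sigma(k) = \sigma^k$ on $[0,M]$, continued by $\sigma(M+t) := \sigma^M + tw$ for $t \geq 0$. If $\lambda\Gamma(\sigma(r)) \leq \sigma(r)$ for some $\lambda > 1$ and all $r$, we call $\sigma$ a \emph{polygonal path} for $\Gamma$ with $M+1$ pieces.
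\end{definition}

The slopes of all $\sigma_i$ lie between two positive constants. Hence, a polygonal path is a path of strict decay with a linear function $\rho$. The next lemma shows that weakly increasing vertices suffice.

\begin{lemma}\label{lem_polygon}
Let $0 \ll z^0 \leq z^1 \leq \cdots \leq z^M$, $w \gg 0$ and $\lambda > 1$. Assume that $\lambda\Gamma(s) \leq s$ on the line segments joining consecutive points of $0,z^0,\ldots,z^M$ and on the ray $z^M + \R_+ w$. Then, for small $\ep > 0$, the vertices $0$ and $z^k + k\ep w$, $0 \leq k \leq M$, together with the direction $w$ define a polygonal path for $\Gamma$.
\end{lemma}

\begin{proof}
Consecutive vertices differ by an interior point of the cone. The first segment is unchanged, and the new ray is part of the old one. Any other point of the new path has the form $s + e$, where $s \geq z^0$ lies on an old segment and $0 \leq e \leq M\ep w$. For $\lambda' \in (1,\lambda)$,
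\begin{equation}\label{eq_perturb}
  \lambda'\Gamma(s+e) \leq s - (1 - \lambda'/\lambda)z^0 + \lambda'\|\Gamma(s+e) - \Gamma(s)\|\unit.
\end{equation}
By uniform continuity on bounded sets, the right-hand side is at most $s$ if $\ep$ is small.
\end{proof}

\section{Existence of polygonal paths}\label{sec_paths}

\subsection{Necessary conditions}\label{subsec_necessary}

The constant $C$ in \eqref{eq_infty} is lost in every time step. It is therefore not obvious that growth under $\Gamma^{\infty}$ forces growth under $\Gamma$ from one fixed initial state. We obtain this by looking only at record times.

\begin{proposition}\label{prop_necessary}
Let $\Gamma$ be asymptotically homogeneous and let $\Sigma(\lambda\Gamma)$ be UGS for some $\lambda > 0$. Then $r(\Gamma^{\infty}) \leq 1/\lambda$ and $r(\Gamma^0) \leq 1/\lambda$.
\end{proposition}

\begin{proof}
Assume that $r(\Gamma^{\infty}) > 1/\lambda$. Choose $\eta$ so that $H := \lambda(1-\eta)\Gamma^{\infty}$ has $r(H) > 1$, and fix $q \in (1,r(H))$. By \eqref{eq_infty}, there is $C > 0$ with $H(s) \leq \lambda\Gamma(s) + C\unit$ for all $s$. Put $R := 1 + C/(q-1)$ and $u^n := (\lambda\Gamma)^n(R\unit)$. By sublinearity and induction,
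\[
  H^n(R\unit) \leq u^n + C\sum_{k=0}^{n-1}H^k(\unit).
\]
Let $h_n := \|H^n(\unit)\|$. Since $h_nq^{-n} \to \infty$, there are infinitely many $n$ with $h_k \leq q^{k-n}h_n$ for all $k \leq n$. For these $n$,
\[
  Rh_n \leq \|u^n\| + \frac{C}{q-1}h_n,\qquad\mbox{that is,}\qquad h_n \leq \|u^n\|.
\]
Thus, $(u^n)$ is unbounded, which contradicts UGS.

Now assume that $r(\Gamma^0) > 1/\lambda$. Choose $\eta$ so that $H := \lambda(1-\eta)\Gamma^0$ has $r(H) > 1$, and take $\delta$ from \eqref{eq_zero}. For small $t > 0$, UGS keeps the trajectory $u^n := (\lambda\Gamma)^n(t\unit)$ in the ball of radius $\delta$. Then $u^n \geq tH^n(\unit)$ for all $n$, which is again a contradiction.
\end{proof}

For piecewise linear operators, the conditions of Theorem \ref{thm_kawan} give the same conclusion even if $\rho$ grows slowly.

\begin{proposition}\label{prop_pl_necessary}
Let $\Gamma$ be piecewise linear. If $\Sigma(\Gamma_{\rho})$ is UGAS and $\Gamma_{\rho}$ has the $\oplus$-MBI property for some $\rho \in \KC_{\infty}$, then $r(\Gamma^0) < 1$ and $r(\Gamma^{\infty}) < 1$.
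\end{proposition}

\begin{proof}
By \eqref{eq_pl}, the trajectory of $\Sigma(\Gamma)$ starting in $t\unit$ equals $t(\Gamma^0)^n(\unit)$ if $t$ is small. It tends to zero, so $r(\Gamma^0) < 1$.

For each $R > 0$, Theorem \ref{thm_kawan} gives $w \geq R\unit$ with $\Gamma_{\rho}(w) \leq w$. Distinguishing the cases $\Gamma_i(w) \geq R/2$ and $\Gamma_i(w) < R/2$, we find
\[
  \Gamma(w) \leq w - \min\{\rho(R/2),R/2\}\unit.
\]
For large $R$, \eqref{eq_pl} yields $\Gamma^{\infty}(w) \leq w - \unit \leq (1 - 1/\|w\|)w$. By Lemma \ref{lem_radius}, $r(\Gamma^{\infty}) < 1$.
\end{proof}

\subsection{Path construction}\label{subsec_construction}

\begin{proposition}\label{prop_construction}
Let $\Gamma$ be asymptotically homogeneous with $r(\Gamma^0) < 1$ and $r(\Gamma^{\infty}) < 1$, and let $\Sigma(\Gamma)$ be GATT. Then $\Gamma$ has a polygonal path. Its vertices and its direction arise from $\unit$ by finitely many sums, maxima, nonnegative multiples, and applications of $\Gamma$, $\Gamma^0$ and $\Gamma^{\infty}$.
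\end{proposition}

\begin{proof}
\emph{Step 1}: Lemma \ref{lem_radius} gives $v,w \geq \unit$ of the required form and $\theta_0 < 1$ with $\Gamma^0(v) \leq \theta_0 v$ and $\Gamma^{\infty}(w) \leq \theta_0 w$. Fix $\theta \in (\theta_0,1)$. By the upper bounds in \eqref{eq_zero} and \eqref{eq_infty}, there are $r_1,R_1 > 0$ with $r_1v \leq R_1w$ and
\begin{equation}\label{eq_rays}
  \Gamma(rv) \leq \theta rv \mbox{ for } r \leq r_1,\qquad \Gamma(Rw) \leq \theta Rw \mbox{ for } R \geq R_1.
\end{equation}

\emph{Step 2}: We connect the two rays. By GATT, $\|\Gamma^m(R_1w)\| < r_1$ for some $m$. Consider
\[
  S(s) := r_0v \oplus \lambda\Gamma(s),\qquad 0 < r_0 < r_1,\quad 1 < \lambda < 1/\theta.
\]
As $r_0 \to 0$ and $\lambda \to 1$, the operator $S$ converges to $\Gamma$ uniformly on bounded sets. We can therefore fix $r_0$ and $\lambda$ such that $S^m(R_1w) \leq r_1\unit \leq r_1v$. For $r \leq r_1$, \eqref{eq_rays} gives $S(rv) \leq \max\{r_0,\lambda\theta r\}v$. Since $\lambda\theta < 1$ and all values of $S$ are at least $r_0v$, the sequence $u^k := S^k(R_1w)$ satisfies $u^M = r_0v$ for some $M$.

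\emph{Step 3}: By \eqref{eq_rays}, $u^1 \leq u^0$, so the sequence $(u^k)$ decreases. If $u^{k+1} \leq s \leq u^k$, then $\lambda\Gamma(s) \leq S(u^k) = u^{k+1} \leq s$. Together with \eqref{eq_rays}, this shows that Lemma \ref{lem_polygon} applies to $z^k := u^{M-k}$ and $w$.
\end{proof}

\subsection{Reduction to finite networks}\label{subsec_reduction}

Consider a network of finite type. The \emph{view of depth $n$} of a node $i$ is defined by
\[
  \tau_0(i) := a(i),\qquad \tau_{n+1}(i) := \bigl(a(i);\tau_n(\nu_1(i)),\ldots,\tau_n(\nu_{d_{a(i)}}(i))\bigr).
\]
By induction, $\tau_{n+1}(i)$ determines $\tau_n(i)$. The set $T_n := \tau_n(\IC)$ is finite. On $\R_+^{T_n}$, we define
\[
  \Gamma^{[n]}_{\tau}(x) := \max\bigl\{ \Gamma_i(x \circ \tau_n) : i \in \IC,\ \tau_n(i) = \tau \bigr\}.
\]
The number $\Gamma_i(x \circ \tau_n)$ depends on $i$ only through $\tau_{n+1}(i)$. The maximum thus runs over finitely many expressions, which can be read off from $T_{n+1}$. In particular, $\Gamma^{[n]}$ is the operator of a finite network in the sense of Definition \ref{def_finite_type}, and it is piecewise linear if $\Gamma$ is.

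We call a vector \emph{$n$-local} if it has the form $x \circ \tau_n$.

\begin{proposition}\label{prop_local}
For a network of finite type, the following hold:
\begin{enumerate}
\item[(a)] If $\xi$ is a polygonal path for $\Gamma^{[n]}$, then $r \mapsto \xi(r) \circ \tau_n$ is a polygonal path for $\Gamma$.
\item[(b)] Under the assumptions of Proposition \ref{prop_construction}, some $\Gamma^{[n]}$ has a polygonal path.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition, $\lambda\Gamma^{[n]}(x) \leq x$ holds if and only if $\lambda\Gamma(x \circ \tau_n) \leq x \circ \tau_n$. This proves (a). It also shows that a polygonal path for $\Gamma$ with $n$-local vertices and direction descends to $\Gamma^{[n]}$. The operators $\Gamma$, $\Gamma^0$ and $\Gamma^{\infty}$ map $n$-local vectors to $(n+1)$-local vectors, and sums, maxima and multiples preserve locality. Hence, the path of Proposition \ref{prop_construction} is $n$-local for some $n$, which proves (b).
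\end{proof}

\begin{proposition}\label{prop_finite_nji}
Let $\IC$ be finite and $\Gamma$ asymptotically homogeneous. If $\lambda\Gamma$ satisfies the NJI condition for some $\lambda > 1$, then $\Gamma$ has a polygonal path.
\end{proposition}

\begin{proof}
Fix $\eta$ with $\lambda(1-\eta) > 1$. If $r(\Gamma^{\infty}) \geq 1$, Lemma \ref{lem_alternative} gives $w > 0$ with $\Gamma^{\infty}(w) \geq w$. By \eqref{eq_infty}, $\lambda\Gamma(Rw) \geq Rw$ holds on the support of $w$ for large $R$, and it holds trivially elsewhere. This is excluded by the NJI condition. In the same way, \eqref{eq_zero} excludes $r(\Gamma^0) \geq 1$.

By \eqref{eq_rays}, every vector lies below a point of decay. The trajectory of such a point decreases to a fixed point, which is zero by the NJI condition. Hence, $\Sigma(\Gamma)$ is GATT and Proposition \ref{prop_construction} applies.
\end{proof}

\subsection{Path construction by linear programming}\label{subsec_lp}

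In this subsection, $\Gamma$ is a piecewise linear operator on $\R_+^N$. The \emph{input size} is the total length of its formulas and of the binary encodings of its gains. For each $j$, let
\[
  0 = t_{j,0} < t_{j,1} < \cdots < t_{j,k_j} < t_{j,k_j+1} = \infty,
\]
where $t_{j,1},\ldots,t_{j,k_j}$ are the breakpoints of all gains with argument $s_j$. Put $K := \sum_j k_j$. A multi-index $\kappa$ with $0 \leq \kappa_j \leq k_j$ defines the \emph{cell}
\[
  C_{\kappa} := \{ s \in \R_+^N : t_{j,\kappa_j} \leq s_j \leq t_{j,\kappa_j+1} \mbox{ for all } j \}.
\]
We write $\ell^{\kappa} := (t_{j,\kappa_j})_j$ for its lower corner.

All gains are affine on $C_{\kappa}$, so each $\Gamma_i$ is convex there. Moreover, the condition
\[
  s \in C_{\kappa},\qquad \Gamma(s) + \delta\unit \leq s
\]
can be written as a system of linear inequalities in $(s,\delta)$ and auxiliary variables, of size polynomial in the input. Indeed, we introduce one variable for each subformula, replace $y = y' + y''$ by $y \geq y' + y''$, and replace $y = \max\{y',y''\}$ by $y \geq y'$ and $y \geq y''$. By monotonicity, this does not change the feasible pairs $(s,\delta)$. The same applies to $\Gamma^{\infty}$ on the whole orthant.

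The key observation is that one can always pass to a lower cell unless there is a fixed point.

\begin{lemma}\label{lem_cell}
Let $\kappa \neq 0$ and assume that $\Gamma(z) \ll z$ for some $z \in C_{\kappa}$. Let $y$ minimize $\sum_i y_i$ among the points of decay in $C_{\kappa}$. Then $y > 0$. If $\Gamma_j(y) < y_j$, then $\kappa_j \geq 1$ and there is $x \in C_{\kappa}$ with $x_j = t_{j,\kappa_j}$ and $\Gamma(x) \ll x$.
\end{lemma}

\begin{proof}
We have $y \geq \ell^{\kappa} > 0$. The vector $y' := \ell^{\kappa} \oplus \Gamma(y)$ satisfies $\ell^{\kappa} \leq y' \leq y$ and $\Gamma(y') \leq \Gamma(y) \leq y'$. By minimality, $y' = y$. Hence, $\Gamma_j(y) < y_j$ implies $t_{j,\kappa_j} = y_j > 0$, so that $\kappa_j \geq 1$.

For $\ep \in (0,1)$, the point $x^{\ep} := (1-\ep)y + \ep z$ satisfies $\Gamma(x^{\ep}) \ll x^{\ep}$ by convexity. Let $x$ be obtained from $x^{\ep}$ by lowering the $j$th component to $t_{j,\kappa_j}$. Then $x \in C_{\kappa}$ and $\Gamma(x) \leq \Gamma(x^{\ep})$. Thus, $\Gamma_i(x) < x_i$ for $i \neq j$. Since $\Gamma_j(x^{\ep}) \to \Gamma_j(y) < t_{j,\kappa_j}$ as $\ep \to 0$, the same holds for $i = j$ if $\ep$ is small.
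\end{proof}

\noindent{\bf Algorithm.}
\begin{enumerate}
\item[0.] Find $w \geq 0$ with $\Gamma^{\infty}(w) + \unit \leq w$. If there is none, \emph{reject}. Otherwise, choose $R$ larger than all breakpoints and larger than a constant $C$ as in \eqref{eq_pl}. Put $z := Rw$ and $\kappa := (k_1,\ldots,k_N)$.
\item[1.] If $\kappa = 0$, \emph{accept}. Otherwise, compute $y$ as in Lemma \ref{lem_cell}. If $\Gamma(y) = y$, \emph{reject}.
\item[2.] Pick $j$ with $\Gamma_j(y) < y_j$. Maximize $\delta \leq 1$ subject to $x \in C_{\kappa}$, $x_j = t_{j,\kappa_j}$ and $\Gamma(x) + \delta\unit \leq x$. Replace $z$ by $z \wedge x$, decrease $\kappa_j$ by one, and return to Step 1.
\end{enumerate}

\begin{proposition}\label{prop_algorithm}
The algorithm solves at most $2K+1$ linear programs and runs in polynomial time.
\begin{enumerate}
\item[(a)] If it rejects, then $\Gamma$ has a nonzero fixed point, or $\Gamma^{\infty}(w) \geq w$ for some $w > 0$.
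\item[(b)] If it accepts, then a polygonal path with $K+2$ pieces can be computed in polynomial time.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1}: We show that $z \in C_{\kappa}$ and $\Gamma(z) \ll z$ hold throughout. Initially, $w \geq \unit$, so $Rw$ lies in the top cell, and $\Gamma(Rw) \leq Rw - (R - C)\unit$. In Step 2 of the algorithm, Lemma \ref{lem_cell} guarantees that $\kappa_j \geq 1$ and that the optimal $\delta$ is positive. Then
\[
  \Gamma(z \wedge x) \leq \Gamma(z) \wedge \Gamma(x) \ll z \wedge x.
\]
The point $z \wedge x$ lies in $C_{\kappa}$ and has $j$th component $t_{j,\kappa_j}$, so it also lies in the new cell. Each pass decreases $\sum_j\kappa_j$ by one, so there are at most $K$ passes.

\emph{Step 2}: A rejection in Step 1 of the algorithm exhibits a nonzero fixed point. A rejection in Step 0 means, by homogeneity, that no $w \gg 0$ satisfies $\Gamma^{\infty}(w) \ll w$. Then Lemma \ref{lem_alternative} gives $w > 0$ with $\Gamma^{\infty}(w) \geq w$. This proves (a).

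\emph{Step 3}: Suppose that the algorithm accepts. Let $z^0 \leq \cdots \leq z^K = Rw$ be the values of $z$ in reverse order, and note that $z^0 \gg 0$. Choose $\lambda > 1$ with $\lambda\Gamma(z^k) \leq z^k$ for all $k$ and $\lambda\Gamma^{\infty}(w) \leq w$. Consecutive points lie in a common cell, so $\lambda\Gamma(s) \leq s$ holds on the segment between them by convexity. The same inequality holds between $0$ and $z^0$, since both points lie in $C_0$. In the top cell, each gain is affine with its slope at infinity, so sublinearity of the aggregation gives
\[
  \Gamma(z^K + tw) \leq \Gamma(z^K) + t\,\Gamma^{\infty}(w)\qquad\mbox{for all } t \geq 0.
\]
Lemma \ref{lem_polygon} now yields a polygonal path with $K+2$ pieces.

\emph{Step 4}: A linear program can be solved in polynomial time, with a solution of polynomial bit length \cite{Sch}. The data of our programs depend only on the input and on $\kappa$ and $j$, and not on earlier solutions. Each component of $z$ is a component of $Rw$ or of one of the solutions $x$. Hence, the bit lengths do not accumulate. The constant $C$ and a Lipschitz constant of $\Gamma$ are obtained by evaluating the formulas at the largest offsets and the largest slopes of the gains. Thus, $\lambda$ and, by \eqref{eq_perturb}, a suitable $\ep$ are computable in polynomial time.
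\end{proof}

\section{Main results}\label{sec_main}

We begin with finite networks.

\begin{theorem}\label{thm_finite}
For a finite piecewise linear network with $K$ breakpoints, the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ has a path of strict decay.
\item[(b)] $\Gamma_{\rho}$ satisfies the NJI condition for some $\rho \in \KC_{\infty}$.
\item[(c)] $\Gamma$ has no nonzero fixed point, and $\Gamma^{\infty}$ satisfies the NJI condition.
\item[(d)] $\Gamma$ has a polygonal path with $K+2$ pieces.
\end{enumerate}
They can be decided in polynomial time. If they hold, a path as in (d) can be computed in polynomial time.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): This follows from Theorem \ref{thm_kawan}.

(b) $\Rightarrow$ (c): A nonzero fixed point of $\Gamma$ violates (b). If $\Gamma^{\infty}(w) \geq w > 0$, then $\Gamma(Rw) \geq Rw - C\unit$ by \eqref{eq_pl}. Since $\rho$ is unbounded, $\Gamma_{\rho}(Rw) \geq Rw$ for large $R$, which also violates (b).

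(c) $\Rightarrow$ (d): By Proposition \ref{prop_algorithm}, the algorithm cannot reject, so it produces the path.

The implication (d) $\Rightarrow$ (a) is clear. By Proposition \ref{prop_algorithm}, the algorithm accepts exactly when these statements hold.
\end{proof}

The second theorem concerns infinite networks.

\begin{theorem}\label{thm_infinite}
For an asymptotically homogeneous gain operator $\Gamma$, the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ has a path of strict decay with a linear function $\rho$.
\item[(b)] $\Sigma(\lambda\Gamma)$ is UGAS for some $\lambda > 1$.
\item[(c)] $\Sigma(\Gamma)$ is GATT, $r(\Gamma^0) < 1$ and $r(\Gamma^{\infty}) < 1$.
\item[(d)] $\Gamma$ has a polygonal path.
\end{enumerate}
If $\Gamma$ belongs to a network of finite type, they are equivalent to the following:
\begin{enumerate}
\item[(e)] For some $n$ and some $\lambda > 1$, the finite-dimensional operator $\lambda\Gamma^{[n]}$ satisfies the NJI condition.
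\end{enumerate}
If, in addition, $\Gamma$ is piecewise linear, they are also equivalent to each of the following:
\begin{enumerate}
\item[(f)] $\Gamma$ has a path of strict decay.
\item[(g)] For some $\rho \in \KC_{\infty}$, $\Sigma(\Gamma_{\rho})$ is UGAS and $\Gamma_{\rho}$ has the $\oplus$-MBI property.
\item[(h)] The algorithm of Subsection \ref{subsec_lp} accepts $\Gamma^{[n]}$ for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): If $\lambda_1\Gamma \circ \sigma \leq \sigma$ and $1 < \lambda < \lambda_1$, then $\sigma$ is a path of strict decay for $\lambda\Gamma$. Apply Theorem \ref{thm_kawan} to this operator.

(b) $\Rightarrow$ (c) $\Rightarrow$ (d): These are Propositions \ref{prop_necessary} and \ref{prop_construction}. The implication (d) $\Rightarrow$ (a) is clear.

(c) $\Rightarrow$ (e): By Proposition \ref{prop_local}(b), some $\Gamma^{[n]}$ has a polygonal path. By the implications already shown, $\Sigma(\lambda\Gamma^{[n]})$ is UGAS for some $\lambda > 1$, and the NJI condition follows.

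(e) $\Rightarrow$ (d): Combine Propositions \ref{prop_finite_nji} and \ref{prop_local}(a).

(a) $\Rightarrow$ (f) $\Rightarrow$ (g) $\Rightarrow$ (c): The first implication is trivial, the second is Theorem \ref{thm_kawan}, and the third follows from Proposition \ref{prop_pl_necessary}.

(e) $\Rightarrow$ (h) $\Rightarrow$ (d): Use Theorem \ref{thm_finite} and Proposition \ref{prop_local}(a).
\end{proof}

\begin{remark}
The implication (g) $\Rightarrow$ (f) is the converse asked for in \cite[Sec.~4]{Kaw}. By (b), the $\oplus$-MBI property is redundant if the margin is linear. Statement (e) characterizes paths by the classical NJI condition, without any uniform version of it.
\end{remark}

\begin{remark}
The linear programming test is also complete, in the limit, for networks of finite type with sum--max aggregation whose gains are not piecewise linear. Since $\gamma(r)/r$ extends continuously to $[0,\infty]$, for every $\eta > 0$ there is a rational piecewise linear $\tilde{\gamma} \in \KC_{\infty}$ with $\gamma \leq \tilde{\gamma} \leq \gamma + \eta\,\id$. A polygonal path satisfies $\sigma(r) \geq c\|\sigma(r)\|\unit$ for some $c > 0$, so it remains a polygonal path for the gains $\tilde{\gamma}$ if $\eta$ is small. Hence, (a) holds if and only if (h) holds for some piecewise linear majorants of the gains.
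\end{remark}

\section{Particular classes of networks}\label{sec_classes}

\subsection{Cooperative systems}

For cooperative systems, the small-gain test is exact. Let $\Gamma$ be a piecewise linear operator on $\R_+^N$, and let $\alpha_1,\ldots,\alpha_N \in \KC_{\infty}$ be piecewise linear with rational data. Consider
\begin{equation}\label{eq_coop}
  \dot{x}_i = -\alpha_i(x_i) + \Gamma_i(x) + u_i,\qquad x \in \R_+^N,\quad u \in L^{\infty}(\R_+,\R_+^N).
\end{equation}
The system is ISS if $\|x(t)\| \leq \beta(\|x(0)\|,t) + \varphi(\|u\|_{\infty})$ for some $\beta \in \KC\LC$ and $\varphi \in \KC_{\infty}$.

\begin{theorem}
ISS of \eqref{eq_coop} is decidable in polynomial time.
\end{theorem}

\begin{proof}
Write $\alpha(x) := (\alpha_i(x_i))_i$. The operator $G := \Gamma \circ \alpha^{-1}$ is piecewise linear and has polynomial size. We show that \eqref{eq_coop} is ISS if and only if the algorithm accepts $G$.

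If it accepts, let $\sigma$ be a polygonal path with $\lambda G \circ \sigma \leq \sigma$, and put $V(x) := \max_i \sigma_i^{-1}(\alpha_i(x_i))$. At an index attaining the maximum,
\[
  \dot{x}_i \leq -(1 - 1/\lambda)\,\sigma_i(V(x)) + \|u\|_{\infty}.
\]
The slopes of $\sigma_i$ and $\alpha_i$ lie between positive constants. Hence, $V$ is equivalent to the norm, and there are $c,C > 0$ such that $\dot{V} \leq -cV$ almost everywhere on the set of times where $V \geq C\|u\|_{\infty}$. This gives ISS.

If $G(y) = y > 0$, then $\alpha^{-1}(y)$ is a nonzero equilibrium for $u = 0$. If $G^{\infty}(w) \geq w > 0$, then $G(Rw) + C\unit \geq Rw$ for all $R$, with $C$ from \eqref{eq_pl}. For the input $u \equiv C\unit$, the vector field is therefore nonnegative at $\alpha^{-1}(Rw)$. Since the system is cooperative, the solution starting there is nondecreasing \cite[Ch.~3]{Smi}. As $R$ is arbitrary, ISS fails.
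\end{proof}

Without monotonicity the situation is very different: stability of saturated linear systems in discrete time is undecidable \cite{BBKT}.

\subsection{Libraries}

A \emph{library} consists of piecewise linear types $a \in A$ and, for each input $k$ of each type $a$, a nonempty set $A_{a,k} \subset A$ of types that may be connected to it. An \emph{assembly} is any finite or infinite network with these types such that $a(\nu_k(i)) \in A_{a(i),k}$ for all $i$ and $k$. An input that may stay unconnected can be modeled by a type without inputs.

\begin{theorem}\label{thm_library}
For a library, the following statements are equivalent and decidable in polynomial time:
\begin{enumerate}
\item[(a)] There are piecewise linear functions $\xi_a \in \KC_{\infty}$, $a \in A$, and $\lambda > 1$ such that, in every assembly, $\sigma_i := \xi_{a(i)}$ is a polygonal path with $\lambda\Gamma \circ \sigma \leq \sigma$.
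\item[(b)] Every assembly has a path of strict decay.
\item[(c)] Every assembly with exactly one node of each type has a path of strict decay.
\end{enumerate}
If they hold, the functions $\xi_a$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are trivial. Consider the piecewise linear operator on $\R_+^A$ given by
\[
  \Lambda_a(x) := \mu_a\Bigl(\max_{b \in A_{a,1}}\gamma_{a,1}(x_b),\ldots,\max_{b \in A_{a,d_a}}\gamma_{a,d_a}(x_b)\Bigr).
\]
It has polynomial size, and every assembly satisfies $\Gamma_i((x_{a(j)})_j) \leq \Lambda_{a(i)}(x)$. If the algorithm accepts $\Lambda$, its path therefore gives (a).

If it rejects, there is $y > 0$ with $\Lambda(y) = y$ or $\Lambda^{\infty}(y) \geq y$. Build an assembly with $\IC = A$ by connecting input $k$ of node $a$ to a node $b \in A_{a,k}$ for which $y_b$ is maximal. Its operator satisfies $\Gamma(y) = \Lambda(y)$ and $\Gamma^{\infty}(y) = \Lambda^{\infty}(y)$. By Theorem \ref{thm_finite}, (c) fails.
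\end{proof}

Thus, if the small assemblies in (c) satisfy the classical condition, then one choice of scalings $\xi_a^{-1} \circ V_a$ serves all assemblies of all sizes. In particular, no scaling has to be recomputed when the network grows.

\begin{remark}
Spatially periodic networks are also decided in polynomial time. Take the nodes of a period cell as the types, so that each $A_{a,k}$ is a singleton. A path for $\Lambda$ lifts to the network. A vector $y$ as in the proof lifts to a nonzero fixed point of $\Gamma$ or shows that $r(\Gamma^{\infty}) \geq 1$. In both cases, Theorem \ref{thm_infinite}(c) fails.
\end{remark}

\subsection{Platoons}

In a library, each input is wired independently. We now show that the problem becomes undecidable if several signals must be wired together, even along a line.

Let $\Omega$ be a finite alphabet. Let $g,h$ be morphisms that map its letters to nonempty words over $\{1,2\}$, extended to finite and infinite words by concatenation. A \emph{solution} is an infinite word $\omega$ with $g(\omega) = h(\omega)$. The existence of a solution is undecidable \cite{Ruo}, see also \cite{BCa}.

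For a word $u$ over $\{1,2\}$, put $\val(u) := \sum_k u_k4^{-k}$. On infinite words, $\val$ is injective with values in $[1/3,2/3]$. Let $\bar{g},\bar{h}$ be obtained from $g,h$ by exchanging the digits $1$ and $2$, and define
\[
  F(\omega) := \val(g(\omega)) + \val(\bar{h}(\omega)),\qquad F'(\omega) := \val(h(\omega)) + \val(\bar{g}(\omega)).
\]
Both functions increase strictly when a word is extended. For infinite words, we have $F + F' = 2$ and $F \in [2/3,4/3]$, and $F(\omega) = 1$ holds exactly for the solutions.

Let $\gamma$ be the piecewise linear function through $(0,0)$, $(1/2,1/8)$ and $(1,1/2)$, continued with slope $1/4$. It has Lipschitz constant $3/4$ and satisfies $\gamma(r) \leq r/2$, with equality only for $r \in \{0,1\}$.

For a finite word $\omega = \omega_1\cdots\omega_n$, the \emph{platoon} $P_{\omega}$ consists of a leader with nodes $o,m,m'$ and of $n$ vehicles. Vehicle $k$ has two nodes $p^f_k,q^f_k$ for each of the four symbols $f = g,\bar{g},h,\bar{h}$. Writing nodes for the corresponding components of $s$, we define the sum-type operator by
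\begin{align*}
  \Gamma_{p^f_k} &:= 2^{-|f(\omega_k)|}\,p^f_{k-1}, &
  \Gamma_{q^f_k} &:= \val(f(\omega_k))\,p^f_{k-1} + 2^{-|f(\omega_k)|}\,q^f_{k+1},\\
  \Gamma_m &:= q^g_1 + q^{\bar{h}}_1, &
  \Gamma_{m'} &:= q^h_1 + q^{\bar{g}}_1,\\
  \Gamma_o &:= \gamma(m) + \gamma(m'),
\end{align*}
where $p^f_0 := o$ and $q^f_{n+1} := 0$. Each vehicle is coupled only to its two neighbors, and its gains are linear and depend only on its own letter. The disjoint union $P$ of all platoons is a piecewise linear network of finite type.

\begin{theorem}\label{thm_platoon}
Every platoon $P_{\omega}$ has a path of strict decay. Their union $P$ has a path of strict decay if and only if $(g,h)$ has no solution. In particular, the latter property of $P$ is undecidable.
\end{theorem}

\begin{proof}
\emph{Step 1}: Let $x$ be the vector with $x_o = 1$ and $\Gamma_i(x) = x_i$ for all nodes $i$ other than $o$. In $P_{\omega}$, its component at $p^f_k$ is $2^{-|f(\omega_1\cdots\omega_k)|}$. Its component at $q^f_1$ is therefore
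\[
  \sum_{k=1}^n \val(f(\omega_k))\,4^{-|f(\omega_1\cdots\omega_{k-1})|} = \val(f(\omega)).
\]
Hence, $x_m = F(\omega)$ and $x_{m'} = F'(\omega)$. All components of $x$ are at most $4/3$.

\emph{Step 2}: We show that a union of platoons has a path of strict decay if, for some $\theta < 1$, all of its words satisfy
\begin{equation}\label{eq_loop}
  \gamma(F(\omega)r) + \gamma(F'(\omega)r) \leq \theta r\qquad\mbox{for all } r \geq 0.
\end{equation}
Let $y$ have the value $0$ at $o$, the value $1$ at the nodes $p$, the value $4$ at the nodes $q$, and the value $16$ at $m$ and $m'$. For $i \neq o$, the component $\Gamma_i$ is linear and $\Gamma_i(y) \leq \frac{2}{3}y_i$. Thus, $z := x + \ep y$ satisfies $\Gamma_i(rz) \leq r(z_i - \ep/3)$. At the leader, \eqref{eq_loop} gives $\Gamma_o(rz) \leq (\theta + 24\ep)r$. For small $\ep > 0$, the map $r \mapsto rz$ is a polygonal path.

For a single platoon, \eqref{eq_loop} holds with $\theta = (F(\omega) + F'(\omega))/2 < 1$. This proves the first assertion.

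\emph{Step 3}: Assume that there is no solution. By compactness, there is $\delta > 0$ with $|F - 1| \geq \delta$ on all infinite words. Consider
\[
  \frac{\gamma(tr) + \gamma((2-t)r)}{r},\qquad t \in [2/3,4/3],\quad |t - 1| \geq \delta,\quad r > 0.
\]
This function is less than one, because $tr$ and $(2-t)r$ cannot both equal one. It tends to $1/2$, uniformly in $t$, as $r \to 0$ and as $r \to \infty$. Hence, it is bounded by some $\theta < 1$. Extending a finite word to an infinite one increases $F$ and $F'$, so \eqref{eq_loop} holds for all finite words. By Step 2, $P$ has a path of strict decay.

\emph{Step 4}: Assume that there is a solution. Along its prefixes, $F$ and $F'$ tend to one, so $\Gamma_o(x) \to 1 = x_o$. For every $\rho \in \KC_{\infty}$, we thus have $\Gamma_{\rho}(x) \geq x$ on a sufficiently long prefix platoon. Extending this vector by zero shows that $\Gamma_{\rho}$ violates the NJI condition on $P$. By Theorem \ref{thm_kawan}, $P$ has no path of strict decay.
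\end{proof}

\begin{remark}
A view of depth $n$ in $P$ involves only vehicles within distance $n$ of a given one. The operators $\Gamma^{[n]}$ can therefore be computed from $g$ and $h$. By Theorem \ref{thm_infinite}(h), the small-gain condition for $P$ is semi-decidable. By Theorem \ref{thm_platoon}, the depth $n$ at which the test succeeds admits no computable bound.
\end{remark}

\section{Some open questions}\label{sec_open}

\begin{enumerate}
\item[1.] For piecewise linear networks, does UGAS of $\Sigma(\Gamma_{\rho})$ alone imply the existence of a path if $\rho$ grows slower than linearly? The proof of Proposition \ref{prop_necessary} needs exponential growth and does not apply.
\item[2.] If minima are allowed in the aggregation, the operator is no longer convex on cells, and Lemma \ref{lem_cell} loses its algorithmic content. What is the complexity in this case, and what is it for polynomial gains?
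\item[3.] The networks of Theorem \ref{thm_platoon} have a nonlinear gain at the leader. Does the problem remain undecidable if all gains are linear? This case contains the question of whether the joint spectral radius of finitely many nonnegative rational matrices is less than one.
\item[4.] For which topologies can the depth $n$ in Theorem \ref{thm_infinite} be bounded in terms of the margin $\lambda$ and the types?
\end{enumerate}

\appendix

\section{Some technical lemmas}

The first lemma is known, see \cite{Mea}. We recall the construction because we need its form.

\begin{lemma}\label{lem_radius}
A sublinear operator $H$ satisfies $r(H) < 1$ if and only if $H(w) \leq \theta w$ for some $w \gg 0$ and $\theta < 1$. In this case, $w$ can be chosen as a finite positive combination of the vectors $H^k(\unit)$, with $w \geq \unit$.
\end{lemma}

\begin{proof}
If $H(w) \leq \theta w$ and $\unit \leq cw$, then $H^n(\unit) \leq c\theta^nw$, so $r(H) \leq \theta$. Conversely, if $r(H) < 1$, there are $m \geq 1$ and $\theta \in (0,1)$ with $H^m(\unit) \leq \theta^m\unit$. Put $w := \sum_{k=0}^{m-1}\theta^{-k}H^k(\unit)$. By sublinearity,
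\[
  H(w) \leq \theta\bigl(w - \unit + \theta^{-m}H^m(\unit)\bigr) \leq \theta w. \qedhere
\]
\end{proof}

The second lemma is a standard fact of nonlinear Perron--Frobenius theory.

\begin{lemma}\label{lem_alternative}
Let $H$ be a sublinear operator on $\R_+^N$. Then there is $w \gg 0$ with $H(w) \ll w$, in which case $r(H) < 1$, or there is $w > 0$ with $H(w) \geq w$.
\end{lemma}

\begin{proof}
For $\delta > 0$, the iterates of $\unit$ under $s \mapsto \unit \wedge (H(s) + \delta\unit)$ decrease to a fixed point $w^{\delta}$. If $w^{\delta} \ll \unit$ for some $\delta$, then $w^{\delta} = H(w^{\delta}) + \delta\unit$, which is the first alternative. Otherwise, $\|w^{\delta}\| = 1$ and $w^{\delta} \leq H(w^{\delta}) + \delta\unit$ for all $\delta$. Any accumulation point as $\delta \to 0$ then gives the second alternative.
\end{proof}

\end{document}
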